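# Beyond Gluck's conjecture: the bound $|G:\mathbf F(G)|\le b(G)^{7/4}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite solvable group, with Fitting subgroup $\mathbf F(G)$ and largest irreducible character degree $b(G)$. Gluck's conjecture $|G:\mathbf F(G)|\le b(G)^2$ was recently proved by B. Zhang. We show that the exponent $2$ is not optimal and can be replaced by $7/4$.

## 1. Introduction

All groups and modules are finite. For solvable $G$, Gluck [5] proved $|G:\mathbf F(G)|\le b(G)^{13/2}$ and conjectured that the exponent $2$ suffices. Special cases were settled in [3, 2, 1], among other papers. The general exponent was lowered to $3$ by Moretó and Wolf [8], and to about $2.595$ by Yang [11]. In August 2026, Zhang [12] proved the conjecture. To my knowledge, Zhang's exponent $2$ is the best previously known.

**Theorem A.** *If $G$ is solvable, then $|G:\mathbf F(G)|\le b(G)^{7/4}$.*

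The group $S_4$ shows that no exponent below $\log_3 6=1.6309\ldots$ is possible. We do not determine the optimal exponent, which therefore lies between $1.63$ and $1.75$.

Theorem A also improves the applications in [11], including the bound towards Navarro's conjecture on Sylow subgroups $G_p$.

**Corollary.** *A solvable group $G$ has an abelian subgroup of index at most $b(G)^{23/4}$. Moreover, $\prod_p b(G_p)\le b(G)^{11/4}$ and $|G:\mathbf F_2(G)|\le b(G)^{63/52}$.*

*Proof.* By [6, Theorem 12.26], $\mathbf F(G)$ has an abelian subgroup of index at most $b(G)^4$. Next, $b(G_p)\le |G_p:O_p(G)|\,b(O_p(G))$, so $\prod_p b(G_p)\le |G:\mathbf F(G)|\,b(G)$. Finally, Gaschütz's theorem and (Q3) below give $|G:\mathbf F_2(G)|\le|G:\mathbf F(G)|^{9/13}$. ∎

**Method and credit.** Orbit sizes alone cannot give even the exponent $2$ [5]. We measure vector stabilisers by their projective character degrees. The induction carries either one vector with a fixed surplus or a suitably weighted pair of vectors.

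Carrying a surplus through a primitive permutation quotient is an idea of Yang [11]. Zhang [12] also uses character degrees of stabilisers, colourings and pairs of orbits, and proves an analogue of (7) below for another invariant. The count in (8) is a weighted form of Gluck's argument [4]. We do not use the theorems of [11, 12], and we need no new computer calculations.

**Notation and quoted results.** Write $\lg=\log_2$. Let $\Gamma(q)$ be the group of maps $x\mapsto ax^\sigma$ of $\mathbb F_q$, where $a\neq0$ and $\sigma\in\operatorname{Aut}\mathbb F_q$.

**(Q1)** ([9, Theorem 2.2]; [7, §§1–2].) Let $K\le GL(W)$ be solvable, irreducible and quasi-primitive over a prime field $\mathbb F_r$. Its normal abelian subgroups are cyclic. It has commuting normal subgroups $U$ and $E$ with the following properties.

- $U$ is cyclic. $E$ is a direct product of extraspecial groups for distinct primes other than $r$, of prime exponent for the odd primes. Also $Z:=Z(E)=E\cap U$.
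- $\bar E=E/Z$ is a completely reducible $K$-module. With $A=C_K(U)$, we have $C_A(\bar E)=EU$.
- $\mathbb F=\mathbb F_r[U]$ is a field, $K$ acts $\mathbb F$-semilinearly, and $A$ consists of the $\mathbb F$-linear elements.
- $e=|\bar E|^{1/2}$ divides $\dim_{\mathbb F}W$. If $e=1$, then $\dim_{\mathbb F}W=1$, so $K\le\Gamma(|W|)$.

**(Q2)** ([9, Theorem 3.1], [10, Theorem 3.1].) If $e\notin\{1,2,3,4,8,9,16\}$, then $K$ has a regular orbit on $W$.

**(Q3)** (Pálfy, Wolf; see [7, Theorem 3.5].) A solvable group with a faithful completely reducible module $V$ has order at most $|V|^{9/4}$.

We also use the standard lists of small solvable irreducible groups. In $GL_3(2)$ and $GL_5(2)$ they lie in $\Gamma(8)$ and $\Gamma(32)$. In $GL_4(2)$ they lie in $\Gamma(16)$ or $S_3\wr S_2$. In $GL_3(3)$ they lie in $\Gamma(27)$ or $C_2\wr S_3$.

## 2. The invariant and the induction

For a $2$-cocycle $\alpha$ of a group $I$ with values in $\mathbb C^\times$, let $b_\alpha(I)$ be the largest degree of an irreducible projective representation with factor set $\alpha$. Define
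$$f(X)=\max_{I\le X,\ \alpha}\frac{|I|}{b_\alpha(I)}.$$

Let $N\trianglelefteq G$, and let $\theta\in\operatorname{Irr}(N)$ have inertia group $T$. By Clifford theory [6, Chapters 6 and 11], the largest degree over $\theta$ is $|G:T|\,\theta(1)\,b_\alpha(T/N)$ for some $\alpha$. Hence some $\chi\in\operatorname{Irr}(G\mid\theta)$ satisfies
$$\chi(1)\ge \theta(1)\,|G:N|/f(T/N).\tag{1}$$

**Lemma 1.**

(a) *If $Y\le X$, then $f(Y)\le f(X)\le|X:Y|f(Y)$.*

(b) *If $N\trianglelefteq X$, then $f(X)\le f(N)f(X/N)$.*

(c) *If $X$ is nonabelian, then $f(X)\le |X|/2$.*

(d) *We have $f(X)\le|X|/3$ if $X$ is nonabelian of odd order, or is $SL_2(3)$, $S_4$ or the Frobenius group $C_3^2\rtimes C_4$. The Frobenius group $F_{20}$ has $f(F_{20})\le5$.*

*Proof.* (a) The first inequality is clear. The second follows from $b_\alpha(I)\ge b_\alpha(I\cap Y)$.

(b) Given $(I,\alpha)$, realise $\alpha$ by a finite central extension of $I$. Apply (1) to the preimage of $I\cap N$ and a character corresponding to an $\alpha$-representation of degree at least $|I\cap N|/f(N)$. Since $I/(I\cap N)$ embeds in $X/N$, we get $b_\alpha(I)\ge|I|/(f(N)f(X/N))$.

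(c) Proper subgroups have order at most $|X|/2$, and every twisted group algebra of $X$ is noncommutative.

(d) For odd order, argue as in (c), using that projective degrees divide the group order. In the four named groups, every subgroup of index $2$ is nonabelian, so only $I=X$ needs checking. Their largest ordinary degrees are $3,3,4,4$. Nontrivial cohomology classes occur only for $S_4$, where there is a projective degree $4$, and for $C_3^2\rtimes C_4$. In the latter group such a class is nontrivial on $C_3^2$, so its degrees are divisible by $3$. ∎

If $X$ acts on a set containing $x$, with stabiliser $X_x$, put
$$\phi_X(x)=3\lg|X|-7\lg f(X_x),\qquad \kappa(X)=7\lg f(X)-3\lg|X|.$$
By Lemma 1, $\phi_X(x)\ge\phi_X(y)\ge-\kappa(X)$ whenever $X_x\le X_y$, and $\kappa(X)\le\kappa(N)+\kappa(X/N)$ for $N\trianglelefteq X$. If $X_x$ fixes a point $y$ of an $X/N$-set, then
$$\phi_X(x)\ge\phi_N(x)+\phi_{X/N}(y).\tag{2}$$
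For every $S\le X$,
$$\phi_X(x)\ge\phi_S(x)-4\lg|X:S|.\tag{3}$$

**Theorem B.** *Let $V$ be a faithful completely reducible module, possibly of mixed characteristic, for a solvable group $H$. Then some $v\in V$ has $\phi_H(v)\ge0$, that is, $f(H_v)\le|H|^{3/7}$.*

*Theorem B implies Theorem A.* The group $H=G/\mathbf F(G)$ acts faithfully and completely reducibly on $V=\operatorname{Irr}(\mathbf F(G)/\Phi(G))$, by [7, Theorem 1.12 and Proposition 12.1]. Apply (1) to $N=\mathbf F(G)$ and the linear character supplied by Theorem B. This gives $b(G)\ge|H|^{4/7}$. ∎

We prove Theorem B by induction on $|V|$, the case $V=0$ being trivial. Since $\phi_X(y)\ge\phi_X(0)$ for every vector $y$, we may assume:

**(IH)** *If $Y\ne0$ is a faithful completely reducible module for a solvable group $X$, and $|Y|<|V|$, then $\phi_X(y)\ge0$ for some nonzero $y\in Y$.*

If $V=V_1\oplus V_2$ nontrivially, apply (IH) to $H/C_H(V_1)$ on $V_1$ and to $C_H(V_1)$ on $V_2$, and use (2). So assume that $V$ is irreducible over a prime field. Then $V=W^{m_0}$ and $H\le K\wr S_{m_0}$, where $K\le GL(W)$ is solvable and primitive, and the stabiliser of each summand induces $K$ on it. Fix $K$ and $W$ from now on. Call $W$ **small** if $|W|\in\{4,8,9,16\}$.

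Let $1\le m\le m_0$. A solvable group $L\le K\wr S_m$ is **admissible** if the stabiliser in $L$ of each summand of $W^m$ induces on it a subnormal subgroup of $K$. Admissibility passes to subnormal subgroups and to the groups induced on invariant sets of summands.

The **weight** of $v\in W^m$ is the multiset of $K$-orbits of its coordinates. It is invariant under $K\wr S_m$. Call $L$ **good** if either

- $\phi_L(v)\ge4$ for some $v\in W^m$, or
- $2\phi_L(v)+\phi_L(v')\ge0$ for some $v,v'\in W^m$ of different weights.

**Proposition 2.** *Every admissible $L\le K\wr S_m$ is good, except possibly when $m=1$ and $W$ is small.*

A good group has a vector with $\phi\ge0$. Lemma 5 below supplies such a vector in the excepted case. Thus Proposition 2, applied to $H$, proves Theorem B.

## 3. The case $m=1$

In this section $L$ is subnormal in $K$, and hence completely reducible on $W$. Recall that an abelian completely reducible linear group has a regular orbit.

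### 3.1. Semilinear groups and small spaces

**Lemma 3.** *Let $S\le\Gamma(q)$, and let $k$ be the least order of the stabiliser of a nonzero vector. Then $q=R^k$ for an integer $R$, and $|S|\ge k(R^k-1)/(R-1)$.*

*Proof.* Let $C$ be the group of multiplications in $S$, and put $s=|S:C|$. The stabiliser of a nonzero vector embeds in the cyclic group $S/C\le\operatorname{Aut}\mathbb F_q$. In particular $q$ is a $k$th power. There are at most $s/k$ possible stabiliser orders $j\ge k$.

For each such $j$, fix a field automorphism of order $j$. A nonzero vector with stabiliser of order $j$ is fixed by one of the $|C|$ elements inducing that automorphism. Each of these fixes at most $q^{1/j}-1\le R-1$ nonzero vectors. Hence $q-1\le(s/k)|C|(R-1)$. ∎

**Lemma 4.** *Let $0\ne w\in W$ and $k=|L_w|$. Then $L$ is good in each of the following cases:*

(a) *$k=1$;*

(b) *$k=2$ and $|L|\ge12$;*

(c) *$k\ge3$ and $|L|\ge k(R^k-1)/(R-1)$ for an integer $R\ge2$ with $R^k\ne8,16$.*

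*Proof.* In (a), $2\phi_L(w)+\phi_L(0)\ge2\lg|L|\ge0$. In (b), we may assume that $L$ is nonabelian, by (a). Then $2\phi_L(w)+\phi_L(0)\ge2\lg|L|-7>0$. In (c), $|L|^3\ge16k^7$; the extreme cases are $(k,R)=(3,3),(4,3),(5,2)$. Thus $\phi_L(w)\ge4$. ∎

A subgroup $X\le GL_2(3)$ with $O_3(X)=1$ is $SL_2(3)$, $GL_2(3)$, or a subgroup of a semidihedral group $SD_{16}$. For such $X$, Lemma 1 gives
$$\kappa(X)\le9\quad\text{unless }X\cong C_8,\qquad \kappa(C_8)=12.\tag{4}$$
Here we use $f(GL_2(3))\le f(Q_8)f(S_3)\le12$.

**Lemma 5.** *Suppose that $W$ is small. There are $w\ne0$ and an integer $k$ such that the numbers $a=3\lg|L|-7\lg k$ and $d=\frac73(a+\lg k)$ satisfy $\phi_L(w)\ge a\ge 0$, $\phi_L(0)\ge a-d$, and*
$$d\le5.5a,\qquad d\le3a+2.32,\qquad d\le3.75a+1.27.\tag{5}$$
*If $L=1$, then $a=d=0$. Otherwise $a\ge2.5$, except in the following three cases, in each of which $|L_w|=k>1$:*

- *$|W|=4$ and $L=S_3$, with $a>0.754$ and $d<4.1$;*
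- *$|W|=8$ and $L=\Gamma(8)$, with $a>2.08$;*
- *$|W|=9$ and $L\cong D_8$, with $a=2$.*

*Proof.* We choose $w$ and $k$ with $f(L_w)\le k$ and $f(L)\le|L|/k$. These inequalities give the two bounds on $\phi_L$. If $L$ has a regular orbit, take $k=1$.

Otherwise $L$ is nonabelian. If $|W|$ is even, then $e=1$, and we take $k$ from Lemma 3. The possibilities are:

- $k=2$, with $L=\Gamma(4)=S_3$, or with $|W|=16$ and $|L|\ge10$;
- $k=3$, with $L=\Gamma(8)$;
- $k=4$, with $L=\Gamma(16)$, which contains $F_{20}$.

If $|W|=9$, take $k=2$ for $D_8$ and $SD_{16}$. Take $k=3$ for $SL_2(3)$ and $GL_2(3)$, whose vector stabilisers are $C_3$ and $S_3$.

In every case Lemma 1 gives the required bounds on $f$. For $k=2,3,4$ we have $a>0.754,\ 2.08,\ 3.72$, respectively, and this gives (5). The last assertions can be read from the list. ∎

### 3.2. Two auxiliary lemmas

**Lemma 6.** *Let $Y$ be a symplectic space over $\mathbb F_2$, and let $X\le Sp(Y)$ be solvable and completely reducible.*

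(a) *If $\dim Y=2$, then $X$ is $1$, $C_3$ or $S_3$, and $\kappa(X)$ is at most $0$, $6.34$ or $3.34$, respectively.*

(b) *If $\dim Y=4$, then $\kappa(X)\le10.68$, unless $X\cong C_3^2$, when $\kappa(X)\le12.68$. If $9\nmid|X|$, then $\kappa(X)\le9.29$.*

(c) *If $\dim Y=6$, then $|X|\le1296$, $135\nmid|X|$ and $\kappa(X)<20$. If $27\nmid|X|$, then $\kappa(X)<17$.*

(d) *Suppose that $\dim Y=8$, that $|Y|<|V|$, and that $X$ preserves a quadratic form polarising to the symplectic form. Then $\phi_X(z)\ge-15$ for some nonzero singular vector $z$.*

*Proof.* We have $O_2(X)=1$, which gives (a).

In (b), $X\le Sp_4(2)\cong S_6$, and $\mathbf F(X)$ is $1$, $C_3$, $C_5$ or $C_3^2$. In the first three cases $X$ is one of $1,C_3,S_3,C_5,D_{10},F_{20}$. In the last case it is $C_3^2$, a nonabelian group of order $18$, $S_3^2$, $C_3^2\rtimes C_4$ or $S_3\wr S_2$. Now apply Lemma 1.

In dimensions $6$ and $8$, one of the following holds.

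1. $Y=Y_1\perp Y_2$, with both summands invariant and $0<\dim Y_2\le\dim Y_1$.
2. $Y=Y_1\oplus Y_2$, where the summands are irreducible, totally isotropic and dual to each other.
3. $X$ is irreducible and has a reducible subgroup of index $2$.
4. $X$ is irreducible, and the homogeneous components of some normal subgroup are mutually orthogonal nondegenerate planes.
5. $X$ is irreducible and quasi-primitive.

Indeed, in the reducible case, take an irreducible submodule $Y_1$ and an invariant complement $Y_2$ to $Y_1^\perp$. Either one of these is nondegenerate, or both are totally isotropic and their sum is nondegenerate. In the irreducible case, a non-homogeneous normal subgroup has either two components or components of dimension $2$. Such planes are nondegenerate or are paired by duality, and pairing leads to case 3.

(c) In case 1, apply (b) to the group induced on $Y_1$ and (a) to the kernel. In cases 2 and 3, $X$ has a subgroup of index at most $2$ isomorphic to $C_7$ or $\Gamma(8)$, so $\kappa(X)<16$.

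In case 4, $X\le S_3\wr S_3$ has a subnormal series with four factors from $\{1,C_3,S_3\}$. If one factor is trivial, or at most two are $C_3$, then $\kappa(X)\le19.36$. Otherwise $|X|\in\{81,162\}$ and $X$ contains $C_3\wr C_3$, so $\kappa(X)\le4\lg162-7\lg3<19$. If $27\nmid|X|$, at most two factors are nontrivial.

In case 5, apply (Q1) to $X$. If $e=1$, then $U$ is an irreducible cyclic symplectic group, so its order divides $2^3+1$. Thus $X=C_9$, or $X$ is nonabelian of order dividing $54$, and $\kappa(X)<17$. Otherwise $e=3$, $|\mathbb F|=4$ and $U=Z$. Then $X/E$ is a completely reducible subgroup of $GL_2(3)$, and (4) gives $\kappa(X)\le5\lg3+12<20$.

The assertions about $|X|$ follow in each case.

(d) In case 1, choose $0\ne z_1\in Y_1$ by (IH) for the group induced on $Y_1$. Choose $z_2\in Y_2$ so that $z=z_1+z_2$ is singular, taking $z_2\ne0$ if $\dim Y_2=4$. Apply (2) to the kernel on $Y_1$. By (a) and (b), $\phi_X(z)\ge-6.34$ if $\dim Y_2=2$, and $\phi_X(z)\ge-10.68$ if $\dim Y_2=4$. Here a kernel $C_3^2$ moves $z_2$, so it contributes at least $-\lg3$.

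In case 2, $X$ is faithful on $Y_1$. The quadratic form restricts to an invariant linear function on $Y_1$, and so vanishes there. Apply (IH) to $Y_1$.

In case 3, the preceding cases and (3) give the bound $-14.68$.

In case 4, the planes are pairwise non-isomorphic irreducible modules for the normal subgroup. Hence the stabiliser of one plane is completely reducible. It has index $4$ and falls under case 1 with $\dim Y_2=2$. So (3) gives $-14.34$.

In case 5, $e=1$, $|U|=17$ and $|X|\le136$. Every nonzero $z$ has $\phi_X(z)\ge7\lg17-4\lg136>0$. ∎

For the next lemma, let $E$ be any extraspecial group of order $p^{2t+1}$, where $p=2$ and $t\le4$, or $p=3$, $t\le2$ and $E$ has exponent $3$. Let $E$ act on a nonzero $\mathbb F_q$-space $T$ of dimension divisible by $p^t$, with $Z=Z(E)$ acting faithfully by scalars.

For a one-dimensional subspace, or *line*, $\ell$, let $\pi(\ell)\le\bar E$ be the image of its stabiliser in $E$. This subspace is totally isotropic for the commutator form. Call $\ell$ **generic** if $\pi(\ell)=0$. For $p=2$, squaring defines a quadratic form on $\bar E$, of type $+$ or $-$.

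**Lemma 7.** (a) *Generic lines exist unless $p=2$, $\dim T=2^t$, and $(t,q,\mathrm{type})$ is $(1,5,\pm)$, $(1,3,+)$ or $(2,3,-)$. In these cases every line has $|\pi|=2$. For $(3,3,-)$ and $\dim T=8$, there are exactly $2560$ generic lines.*

(b) *Let $0\ne z\in\bar E$. Some line has $\pi=\langle z\rangle$ if $p=3$, or $q$ is a square, or $t=4$ and $z$ is singular. If $p=2$ and $z$ is singular, then some line has $z\in\pi$ and $|\pi|\le4$.*

*Proof.* A lift of $z\ne0$ has eigenvalues in $\mathbb F_q$, unless $p=2$, $q\equiv3\pmod4$ and $z$ is nonsingular. When it does, it has $p$ eigenspaces, each of size $y=|T|^{1/p}$.

Write $z^\perp=\langle z\rangle\oplus\bar E_1$. The preimage $E_1$ is extraspecial of order $p^{2t-1}$, or is $Z$ if $t=1$. It acts on each eigenspace, and a line in that eigenspace has $\pi=\langle z\rangle\oplus\pi_1$, where $\pi_1$ is defined using $E_1$. For singular $z$, the groups $E_1$ and $E$ have the same type. Thus (a), applied to $E_1$, implies (b).

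At most $p\frac{p^{2t}-1}{p-1}(y-1)$ nonzero vectors lie on non-generic lines. This is less than $y^p-1$ unless $p=2$, $\dim T=2^t$, and either $q=3$, $t\le3$, or $q=5$, $t\le2$.

In the three listed exceptions we have $|\pi|\le2$; note that $\pi$ is totally singular when $q=3$. The eigenspaces therefore contain $6$, $4$ and $40$ distinct lines, respectively. These are all the lines.

Consequently, in the cases $(2,5,\pm)$, $(2,3,+)$ and $(3,3,-)$, every non-generic line has $|\pi|=4$. The numbers of such lines are $15\cdot12/3=60$, $9\cdot8/3=24$ and $27\cdot80/3=720$, out of $156$, $40$ and $3280$. Finally, for $(3,3,+)$ there are at most $35\cdot80<3280$ non-generic lines. ∎

### 3.3. Proof of Proposition 2 for $m=1$

Assume that $W$ is not small. If $e=1$, Lemmas 3 and 4 show that $L$ is good. By (Q2) and Lemma 4(a), we may therefore assume $e=p^t\in\{2,4,8,16,3,9\}$. Use the notation of (Q1), and put
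$$q=|\mathbb F|,\qquad D=C_K(\bar E),\qquad L_0=L\cap D,\qquad \bar K=K/D,\qquad \bar L=LD/D.$$
Then $D\cap A=EU$, and $D$ centralises $Z=E'$. The subnormal subgroup $\bar L$ of $\bar K$ is completely reducible on $\bar E$. Put $Y=[\bar E,\bar L]$; the group $\bar L$ acts faithfully on $Y$.

**Step 1: if $\bar L\ne1$, then $L$ contains the preimage of $Y$ in $E$.**

By subnormality, a sufficiently long commutator $[E,L,\dots,L]$ lies in $L$. Its image in $\bar E$ is $Y$. If $L$ centralises $Z$, then $Y=C_{\bar E}(\bar L)^\perp$ is nondegenerate, so $Z=(L\cap E)'\le L$. Otherwise $Z=[Z,L,\dots,L]\le L$. In particular, $|L\cap E|\ge p|Y|$.

**Step 2: the cases without generic lines.**

By Lemma 7, either $|W|=25$ and $t=1$, or $|W|=81$, $t=2$ and the type is $-$. Here $D=EU$ is a $2$-group, and $|D_w|\le2$ for all $w\ne0$.

Suppose that $\bar L=1$ and $L$ has no regular orbit. Then $L$ is nonabelian and contains at least $|W|^{1/2}+1\ge6$ involutions. Thus $|L|\ge16$, and Lemma 4(b) applies.

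Suppose that $\bar L\ne1$ and $|W|=25$. Then $L$ contains $E\cong Q_8$ and an element of order $3$, so it is transitive on the $24$ nonzero vectors. Since $|L|\le96$, we get $\phi_L(w)\ge7\lg24-4\lg96>4$.

Suppose that $\bar L\ne1$ and $|W|=81$. Then $\bar K\le O_4^-(2)\cong S_5$, and $\mathbf F(\bar K)$ has order $3$ or $5$. In the first case, $\bar K\le S_3$ acts trivially on the fixed plane of $\mathbf F(\bar K)$, by complete reducibility. That plane contains a nonzero singular vector, giving a normal four-group in $K$, contrary to (Q1).

Thus $C_5\le\bar L\le\bar K\le F_{20}$ and $E\le L$. Nonzero orbits have length divisible by $16$ and by $5$, and $|L|\le640$. So $\phi_L(w)\ge7\lg80-4\lg640>4$.

From now on, generic lines exist.

**Step 3: choosing a vector on a line.**

Let $\ell$ be a line, put $\pi=\pi(\ell)$, and let $S$ be its stabiliser in $L_0$. Let $S_0$ be the kernel of $S$ on $\ell$. Then $S_0\le EU$ and $S_0\cap U=1$, so $|S_0|\le|\pi|$.

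Apply Lemma 3 to $S/S_0\le\Gamma(q)$. We obtain $0\ne w\in\ell$ with
$$|(L_0)_w|=k|S_0|,\qquad q=R^k,\qquad |S/S_0|\ge k\frac{R^k-1}{R-1}.$$
Since $D$ centralises $Z$, the fixed field $\mathbb F_R$ contains $Z$. Hence $R\ge p+1$.

If $\bar L=1$, take $\ell$ generic. Lemma 4 applies unless $k=2$ and $|L|\le10$. In that case $|W|\ge81$, and $L$ has at most seven subgroups of prime order. Each fixes at most $|W|^{1/2}$ vectors, since it either lies in $EU$ or acts nontrivially on $\mathbb F$. So $L$ has a regular orbit and is good.

Assume henceforth that $\bar L\ne1$. We claim that
$$\phi_L(w)\ge3\lg|L\cap E|-7\lg|\pi|+\phi_{\bar L}(\pi)+\varepsilon,\tag{6}$$
where
$$\varepsilon=\begin{cases}-1&\text{if $q$ is a square},\\ 0&\text{if $q$ is not a square and }L_0\le E,\\ 1.7&\text{otherwise.}\end{cases}$$
By (2), it suffices to estimate $\phi_{L_0}(w)$. If $k=1$, then (6) holds with $3\lg|L_0:L\cap E|$ in place of $\varepsilon$, which is enough.

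If $k\ge2$, use $|L_0:L\cap E|\ge|S:S\cap E|\ge|S|/(p|\pi|)$ and $|S_0|\le|\pi|$. These give (6) with
$$3\lg(|S/S_0|/p)-7\lg k$$
in place of $\varepsilon$. For $k\ge3$ this exceeds $1.7$, because $|S/S_0|/p\ge k(3^k-1)/4$.

For $k=2$, the number $q$ is a square, and it suffices to show $|S/S_0|\ge4p$. This is immediate for $p=2$. For $p=3$, the order is at least $10$, and it is divisible by $3$ because $Z\le S$. This proves (6).

On a generic line, (6) reads $\phi_L(w)\ge3\lg|L\cap E|-\kappa(\bar L)+\varepsilon$. Note also that $|\bar E|<|W|$, so (IH) applies to $\bar E$.

**Step 4: $p=3$.**

If $\dim Y=4$, choose $z$ by (IH) for $\bar L$. Then $\phi_{\bar L}(\langle z\rangle)\ge-7$. A line with $\pi=\langle z\rangle$ gives $\phi_L(w)\ge8\lg3-8>4$.

Otherwise $\bar L$ embeds in $GL_2(3)$. This is clear for $t=1$. For $t=2$, the group $\bar L$ fixes some $x\ne0$, and its kernel on $x^\perp/\langle x\rangle$ is a normal $3$-subgroup, hence trivial.

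If $\dim Y=1$, then $|\bar L|=2$, and a generic line gives $\phi_L(w)\ge6\lg3-5>4$.

If $\dim Y\ge2$ and $\bar L\not\cong C_8$, a generic line and (4) give $\phi_L(w)\ge9\lg3-10>4$.

If $\bar L\cong C_8$, take $z$ in a regular orbit. Then $\phi_{\bar L}(\langle z\rangle)\ge2$, and a line with $\pi=\langle z\rangle$ gives $\phi_L(w)\ge2\lg3+1>4$.

**Step 5: $p=2$.**

Write $\dim Y=2j$, so that $3\lg|L\cap E|\ge6j+3$.

*Suppose that $q$ is a square.* If $j\ge2$, choose $z$ by (IH) and a line with $\pi=\langle z\rangle$. Then $\phi_L(w)\ge15-7-1>4$. If $j=1$ and $\bar L=S_3$, a generic line gives $9-3.34-1>4$. If $j=1$ and $\bar L=C_3$, take $\pi=\langle z\rangle$ with $0\ne z\in Y$. This gives $9-7+3\lg3-1>4$.

*Now suppose that $q$ is not a square*, so that $\varepsilon\ge0$.

*Case $j=1$.* A generic line gives $\phi_L(w)\ge4$, unless $\bar L=C_3$ and $L_0=L\cap E$ has order $8$. Then $L\cong SL_2(3)$, and its only involution is $-1$. Any two of its four subgroups of order $3$ generate $L$, so each fixes at most $|W|^{1/2}$ vectors. Since $|W|>9$, we have $4(|W|^{1/2}-1)<|W|-1$, and there is a regular orbit.

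*Case $j=2$.* By Lemma 6(b), a generic line gives $\phi_L(w)\ge4$ unless $\bar L\cong C_3^2$, when it gives $\phi_L(w)\ge2.32$. In that case $Y$ is the orthogonal sum of two invariant anisotropic planes. A vector $z$ with two nonzero components is singular and generates $Y$ as a module.

Choose a line with $z\in\pi$ and $|\pi|\le4$. Then $\pi$ is not $\bar L$-invariant, so (6) gives a vector $w'$ with $\phi_L(w')\ge15-14-\lg3$. The vectors $w,w'$ lie in different $K$-orbits, and $2\phi_L(w)+\phi_L(w')>0$.

*Case $j\ge3$, $t=4$.* If $j=3$, choose a nonzero vector of $Y$ by (IH), and add a vector of $Y^\perp$ to make it singular. The resulting $z$ has $\phi_{\bar L}(z)\ge0$. If $j=4$, choose $z$ by Lemma 6(d). A line with $\pi=\langle z\rangle$ gives $\phi_L(w)\ge21-7$ or $\phi_L(w)\ge27-7-15$, respectively.

*Case $j=t=3$.* By Lemma 6(c), every generic line contains a nonzero vector with $\phi_L>1$, and with $\phi_L>4$ if $27\nmid|\bar L|$. So $L$ is good unless $27$ divides $|\bar L|$ and $K$ is transitive on generic lines. Assume both.

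If $|W|=3^8$, the type is $-$, because $27\nmid|O_6^+(2)|=8!$. Transitivity on $2560$ lines gives $135\mid|\bar K|$, contrary to Lemma 6(c).

Otherwise $y=|W|^{1/2}\ge625$. Write $q=r^s$. The number of generic lines is at least
$$(y-125)\frac{y-1}{q-1}\ge500\cdot156s=78000s,$$
whereas $|K:U|\le64\cdot1296s=82944s$. So $K/U$ acts regularly on these lines, and $K$ has a regular orbit on $W$. ∎

## 4. The case $m\ge2$

We complete the proof of Proposition 2 by induction on $m$.

Suppose first that $L$ is intransitive on the summands. Split them into two nonempty invariant sets. Let $L_1$ be the group induced on the first part, and let $L_2$ be the kernel, acting on the second. Both have a vector with $\phi\ge0$. If either is good, then so is $L$, by (2).

Otherwise $m=2$, $W$ is small, and neither group has a regular orbit. Take the vectors $w_1,w_2$ of Lemma 5. If $|W|\ne4$, then $\phi_L(w_1,w_2)\ge4$. If $|W|=4$, then $2\phi_L(w_1,w_2)+\phi_L(w_1,0)\ge6(0.754)-4.1>0$.

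Now let $L$ be transitive. Choose a system of $n\ge2$ blocks, possibly singletons, on which $L$ induces a primitive group $P$. Let $M$ be the kernel, and let $V_i$ be the sum of the summands in block $i$. Let $L_i$ be the group induced on $V_i$ by $C_M(V_1\oplus\dots\oplus V_{i-1})$. Each $L_i$ is admissible.

A vector $v=(v_1,\dots,v_n)$ defines a colouring $c$ of $\{1,\dots,n\}$, where $c(i)$ is the weight of $v_i$. The group $L_v$ preserves $c$. Repeated use of (2) gives
$$\phi_L(v)\ge\sum_i\phi_{L_i}(v_i)+\phi_P(c).\tag{7}$$

The solvable primitive group $P$ is affine. Thus $n$ is a prime power, and a point stabiliser $P_0$ is an irreducible linear group. Put $h=|P_0|$. For $n\le4$, Lemma 1 gives the following lower bounds for $\phi_P$ on subsets. The bound for $\varnothing$ is valid for every colouring.

| $P$ | $\varnothing$ | size $1$ or $n-1$ | size $2$, when $n=4$ |
|---|---|---|---|
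| $C_2$ | $-4$ | $3$ | |
| $C_3$ | $-6.34$ | $4.75$ | |
| $S_3$ | $-3.34$ | $0.75$ | |
| $A_4$ | $-7.34$ | $-0.34$ | $3.75$ |
| $S_4$ | $-7.25$ | $2.66$ | $-0.25$ |

### 4.1. All the $L_i$ are good

For each $i$ there are $a_i\in[0,4]$ and $v_i$ with $\phi_{L_i}(v_i)\ge a_i$, such that, if $a_i<4$, some $v_i'$ of different weight has $\phi_{L_i}(v_i')\ge-2a_i$. Indeed, take $a_i=4$ if possible. Otherwise let $v_i$ be the better vector of a pair witnessing goodness, and put $a_i=\phi_{L_i}(v_i)$.

Relabel so that $a_1\le\dots\le a_n$, and put $\Sigma=\sum a_i$. For $\Delta\subseteq\{i:a_i<4\}$, replace $v_i$ by $v_i'$ for all $i\in\Delta$. This gives a vector $v^\Delta$ with colouring $c^\Delta$, and
$$\phi_L(v^\Delta)\ge\Psi(\Delta):=\Sigma-3\sum_{i\in\Delta}a_i+\phi_P(c^\Delta).$$
Sets differing in one element give vectors of different weights.

We have $\kappa(P)\le4(n-1)$. This is clear for abelian $P$. Otherwise it follows from Lemma 1(c) and $|P|\le2^{n+3/4}$. The largest orders for $n=3,4,5,7,8,9$ are $6,24,20,42,168,432$, and (Q3) covers $n\ge11$.

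Consequently $\Psi(\varnothing)\ge4$ if $a_1=4$, and $2\Psi(\varnothing)+\Psi(\{1\})\ge0$ if $a_1<a_2=4$. So assume $a_2<4$.

**Degree $2$.** One of $c^\varnothing,c^{\{1\}}$ is nonconstant. Count its value of $\Psi$ twice and the other once. The total is at least $3\Sigma-6a_1+2>0$.

**Degrees $3$ to $9$.** If $c^\varnothing$ is nonconstant away from the point $2$, put $(\Delta,\Delta')=(\varnothing,\{2\})$. Otherwise put $(\Delta,\Delta')=(\{1\},\{1,2\})$. The two colourings differ exactly at $2$, and they use at least two colours elsewhere.

Choose a set of colours that separates the two colours at $2$ and also separates two colours used elsewhere. Its preimages $S,S'$ under $c^\Delta,c^{\Delta'}$ are nonempty proper subsets differing in one point. We have
$$\Psi(\Delta)\ge(1-3/n)\Sigma+\phi_P(S),\qquad \Psi(\Delta')\ge(1-6/n)\Sigma+\phi_P(S').$$

For $n=3$, we get $2\Psi(\Delta)+\Psi(\Delta')\ge2.25-\Sigma$. If $\Sigma>2.25$, use $\varnothing$ and $\{1\}$ instead, counting a nonconstant colouring twice. The total is at least $3\Sigma-6a_1-1.84\ge\Sigma-1.84>0$.

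For $n=4$, count twice the member of $\{\Delta,\Delta'\}$ whose subset has the larger table entry. The total is at least $5.07-3\Sigma/4$. If this is negative, then $\Sigma>6.76$, and
$$2\Psi(\varnothing)+\Psi(\{1\})\ge\tfrac94\Sigma-15.02>0.$$

For $5\le n\le9$, the coefficient of $\Sigma$ is nonnegative whichever member is counted twice. Let $x\le y$ be the two numbers $f(P_S),f(P_{S'})$. It suffices to prove $x^2y\le|P|^{9/7}$.

- *$n=5,7$.* Both stabilisers are cyclic of order dividing $h$. An element of order $n-1$ fixes only subsets of sizes $0,1,n-1,n$. Thus $y\le h$, and $x\le2$ or $x\le3$, respectively. Now use $4<5^{9/7}$ and $9<7^{9/7}$.

- *$n=8$.* Here $|P|=56u$ with $u\in\{1,3\}$. The stabiliser of the odd-sized set embeds in $\Gamma(8)$, so it has $f\le7$. The other stabiliser has at most four translations and no element of order $7$, so its order is at most $4u$. We have $4^2\cdot7<56^{9/7}$ and $7^2\cdot12<168^{9/7}$.

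- *$n=9$.* Here $h\in\{4,8,16,24,48\}$. The orbits of $P_0$ on the four directions have length at least $u$, where $u=2$ for $h\le8$ and $u=4$ otherwise. Stabilisers of points, pairs and affine lines have orders at most $h$, $h/u$ and $3h/u$. For $h=48$, a pair stabiliser is nonabelian. Stabilisers of non-collinear triples and of $4$-sets embed in $S_3$ or $D_8$, so they have $f\le4$.

  One of $S,S'$ has size $2,4,5$ or $7$. Thus $x\le4$ and $y\le3h/2$ for $h\le8$, while $x\le6$ and $y\le h$ otherwise. Finally, $24h\le(9h)^{9/7}$ for $h\ge4$, and $36h\le(9h)^{9/7}$ for $h\ge16$.

**Degrees $n\ge11$.** Put $\eta=\sqrt5/3$. We first show that
$$\sum_{g\in P}\eta^{\,n-\operatorname{fix}(g)}\le|P|^{3/7}.\tag{8}$$
The function $\tau(x)=(x^{3/7}-1)/x$ is decreasing for $x\ge4$. So (8) holds if $|P|\le B$, every nonidentity element moves at least $\mu$ points, and $\eta^\mu\le\tau(B)$. This covers the following degrees.

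| $n$ | $11$ | $13$ | $25$ | $27$ | $32$ |
|---|---|---|---|---|---|
| $\mu$ | $10$ | $12$ | $20$ | $18$ | $30$ |
| $B$ | $110$ | $156$ | $12000$ | $2106$ | $4960$ |
| $\eta^\mu<$ | $.053$ | $.030$ | $.003$ | $.006$ | $.001$ |
| $\tau(B)>$ | $.059$ | $.049$ | $.004$ | $.012$ | $.007$ |

Since $\tau(B)\ge\frac12B^{-4/7}$ for $B\ge6$, it also suffices that $1.8^{\mu/2}\ge2B^{4/7}$. This holds for primes $n\ge17$, with $\mu=n-1$ and $B=n^2$. With $B=n^{13/4}$ from (Q3), it holds for $n=49$, $\mu=42$, and for $n\ge64$, $\mu=n/2$.

Only $n=16$ remains. Here $|P|\le1152$, and $P_0$ has at most six transvections. So at most twelve elements fix eight points, and all other nonidentity elements fix at most four. Convexity and $\sum_g\operatorname{fix}(g)=|P|$ bound the left side of (8) by
$$1+12\eta^8+\left(\tfrac34\eta^{16}+\tfrac14\eta^{12}\right)|P|<2.15+0.0142|P|.$$
This is below $|P|^{3/7}$ at $|P|=16$ and at $|P|=1152$, and hence between them by concavity. This proves (8).

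Now put each $i$ with $a_i<4$ into $\Delta$ independently with probability $1/3$. Let $s$ be the number of indices with $a_i=4$. The mean of $\Sigma-3\sum_{i\in\Delta} a_i$ is $4s$.

Let $p_i$ be the distribution of $c^\Delta(i)$. Its $\ell^2$-norm is $\eta$ if $a_i<4$, and is $1\le2^{4/7}\eta$ otherwise. By Hölder's inequality, a cycle of length at least $2$ is monochromatic with probability at most the product of these norms over the cycle. Therefore (8) gives
$$\mathbb E\,|P_{c^\Delta}|\le2^{4s/7}|P|^{3/7}.$$
By Jensen's inequality, $\mathbb E\,\Psi(\Delta)\ge0$. Conditioning on $\Delta\setminus\{1\}$, we find a set $\Delta$ not containing $1$ with $2\Psi(\Delta)+\Psi(\Delta\cup\{1\})\ge0$. Hence $L$ is good.

### 4.2. Some $L_i$ is not good

By induction, $n=m$ and $W$ is small. Take $w_i,k_i,a_i,d_i$ from Lemma 5. Relabel so that $a_1\le\dots\le a_n$, and put $\Sigma=\sum a_i$. Some $L_i$ is nontrivial, so $\Sigma>0.75$.

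Let $v^\Delta$ have coordinate $0$ on $\Delta$ and $w_i$ elsewhere. By (7),
$$\phi_L(v^\Delta)\ge\Psi(\Delta):=\Sigma-\sum_{i\in\Delta}d_i+\phi_P(\Delta).$$
Sets of different sizes give vectors of different weights. By transitivity, some $P$-translate of $\Delta$ has value at least the average
$$\bar\Psi(\Delta)=\Sigma-\frac{|\Delta|}{n}\sum_i d_i+\phi_P(\Delta).$$
Below, $\Delta_1$ denotes a singleton and $\Delta_2$ a pair.

**Degrees $n\ge16$.** Apply (IH) to $P_0$ on the underlying vector space of size $n<|V|$, obtaining $x\ne0$. The pair $\Delta_2=\{0,x\}$ has $\phi_P(\Delta_2)\ge3\lg n-7\ge5$. Since $d_i\le5.5a_i$, we get $\bar\Psi(\Delta_2)\ge5$.

**Degrees $7$ to $13$.** By the last inequality in (5),
$$2\bar\Psi(\Delta_2)+\bar\Psi(\Delta_1)\ge2\phi_P(\Delta_2)+\phi_P(\Delta_1)-6.35.$$
So it suffices that $2x^2y\le|P|^{9/7}$, where $x=f(P_{\Delta_2})$ and $y=f(P_0)$.

If $P_0$ is abelian, then $x\le2$ and $y\le h$, and we use $8<n^{9/7}$. If $n=8$ and $h=21$, then $2x^2y\le2\cdot36\cdot7<168^{9/7}$. If $n=9$ and $P_0$ is nonabelian, then $y\le h/2$. The estimates of §4.1 give $2x^2y\le16h$ for $h=8$ and $2x^2y\le36h$ for $h\ge16$, which suffice.

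**Degree $5$.** By (5), $3\Sigma-\frac45\sum d_i\ge-5.08$. For $P=C_5$ or $D_{10}$,
$$2\bar\Psi(\Delta_1)+\bar\Psi(\Delta_2)\ge3(2.96)-5.08>0.$$
For $P=F_{20}$,
$$2\bar\Psi(\Delta_2)+\bar\Psi(\varnothing)\ge2(5.96)-3.29-5.08>0.$$

**Degrees $3$ and $4$.** First suppose that $L_1=1$. For $n=3$, we have $2\Psi(\{1\})+\Psi(\varnothing)\ge3\Sigma-1.84>0$. For $n=4$, use $\{1\}$ and $\{1,2\}$, counting twice the one with the larger table entry. Since $\Sigma\ge3a_2$, the total is at least
$$3\Sigma-2d_2+5.07\ge9a_2-2(3a_2+2.32)+5.07>0.$$

Next suppose that no $L_i$ is trivial and that they are not all $\Gamma(4)=S_3$. Then $\Sigma-a_1\ge2(n-1)$. Indeed, either every $a_i\ge2$, or $|W|=4$ and some $L_i=C_3$ has $a_i>4.75$. Hence, by (5) and the table,
$$2\Psi(\varnothing)+\Psi(\{1\})\ge6(n-1)-2.32+2\phi_P(\varnothing)+\phi_P(\{1\})>0.$$

In the remaining case, $|M|=6^n$ and $L=S_3\wr P$. We compute stabilisers directly, writing $N.Q$ for an extension of a normal subgroup $N$ with quotient $Q$.

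| $P$ | zero coordinates of $v$ | $L_v$ | $f(L_v)\le$ | $\phi_L(v)>$ |
|---|---|---|---|---|
| $C_3$ | $0$ | $C_2\wr C_3$ | $12$ | $2$ |
| $C_3$ | $1$ | $C_2^2\times S_3$ | $12$ | $2$ |
| $S_3$ | $1$ | $D_8\times S_3$ | $12$ | $5$ |
| $A_4$ | $2$ | $S_3^2.D_8$ | $36$ | $5$ |
| $S_4$ | $1$ | $C_2\times S_4\times S_3$ | $48$ | $5$ |

In each case $L$ is good.

**Degree $2$.** If $a_2\ge2.5$, then $2\Psi(\varnothing)+\Psi(\{1\})\ge3a_2-7.32>0$. If $L_1=1$, then $2\Psi(\{1\})+\Psi(\varnothing)\ge3\Sigma+2>0$.

Otherwise both groups are among the three exceptions in Lemma 5, so $|(L_i)_{w_i}|=k_i>1$. Put $v=(w_1,w_2)$. Then $|M_v|\le k_1k_2$. One of the $L_i$ is the kernel of $M$ on the other summand. Hence $L_v$ contains a nonidentity element acting on only one summand.

If $L_v$ interchanges the summands, it is therefore nonabelian, of order at most $2k_1k_2$. If it does not, then $L_v=M_v$. In both cases $f(L_v)\le k_1k_2$, and so $\phi_L(v)\ge\Sigma+3>4$.

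This proves Proposition 2, and with it Theorems B and A. ∎
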